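\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\Gm{\mathbb G_m}
\def\oF{\overline{\mathbb F}_p}
\def\oQ{\overline{\mathbb Q}_\ell}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\SL{\operatorname{SL}}
\def\PGL{\operatorname{PGL}}

\begin{document}

\title[Identities between exponential sums]{Identities between Kloosterman sums and between cubic exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all algebraic identities $K(f(x))=K(g(x))$ between Kloosterman sums over finite fields. In characteristics $2$ and $3$ they all come from modular curves, and in characteristic $p\ge5$ they are all trivial. For Birch's cubic sums, all identities are trivial when $p\ge 13$, but Shimura curves give infinitely many non-trivial ones when $p=7$ or $11$. As an application, for $p\ge 5$ we obtain a necessary and sufficient condition for the independence of Kloosterman sums at arbitrary algebraic functions.
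\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kloosterman sums, Birch sums and their identities}
Given a power $q$ of a prime $p$ and $a\in\F_q^*$, we define the {\it Kloosterman sum\/} and the {\it Birch sum\/}
\[
K_q(a)=\sum_{x\in\F_q^*}\psi_q(x+a/x),\qquad B_q(a)=\sum_{x\in\F_q}\psi_q(x^3+ax),
\]
where $\psi_q$ is the canonical additive character of $\F_q$. Both sums are invariant under $a\mapsto a^p$, and $B_q(a)$ depends only on $a^3$.

In small characteristic there are further relations, which were first met in coding theory~\cite{SKH}. For example, Helleseth and Zinoviev~\cite{HZ} have shown that
\begin{equation}\label{eq:HZ}
K_q\left(x^3(x+1)\right)=K_q\left(x(x+1)^3\right),\qquad q=2^n.
\end{equation}
More such identities are due to Hollmann and Xiang~\cite{HX}, and an identity in characteristic $3$ is due to Cao, Hollmann and Xiang~\cite{CHX}. Lison\v ek~\cite{Lis}, following Kojo, has derived infinite families in both characteristics from modular curves. This leaves two questions which, to our knowledge, have remained open. Is there any such identity in characteristic $p\ge5$? Do modular curves account for all identities when $p=2$ or $3$?

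We study them in the following generality. Let $C$ be a curve over a finite field $k$ of characteristic $p$, and let $f,g$ be non-constant invertible functions on $C$. For $S\in\{K,B\}$, we call $(f,g)$ an {\it identity for $S$\/} if
\[
S_q(f(x))=S_q(g(x))\qquad\text{for all }\F_q\supseteq k\text{ and all }x\in C(\F_q).
\]
We write $f\sim g$ if $f^{p^i}=g^{p^j}$ for some $i,j\ge0$. An identity for $K$ is {\it trivial\/} if $f\sim g$, and an identity for $B$ is {\it trivial\/} if $f^3\sim g^3$.

Two kinds of negative results are known. Fisher~\cite{Fis} and Wan~\cite{Wan} have shown that the sums $K_{p^n}(a)$ are distinct up to Frobenius when $p$ is large in terms of $n$. For a fixed $p$ this concerns only finitely many fields, so it does not exclude identities of large degree. Fouvry, Ganguly, Kowalski and Michel~\cite{FGKM} have shown that Kloosterman sums at distinct fractional linear functions are independent, see also~\cite{FKM} and, for joint distributions over function fields,~\cite{FLLX}. The fractional linear case is handled by comparing singularities, but the two functions in~\eqref{eq:HZ} have the same zeros and poles.

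\subsection{Summary of results and methods}
Both questions are answered in Theorem~\ref{thm:K}, with no restriction on the curve or on the degrees. Theorems~\ref{thm:B} and~\ref{thm:Shimura} show that for Birch sums the exceptional characteristics are $7$ and $11$, and Theorem~\ref{thm:seven} gives an explicit new identity.

The non-existence proofs are $p$-adic. An identity gives an isomorphism between two pullbacks of the Bessel or the Airy equation. Using Dwork's Frobenius operator and his theory of bounded solutions~\cite{Dw,Hae}, we show that this isomorphism preserves an analogue of the Serre--Tate coordinate modulo $\pi^3$, where $\pi^{p-1}=-p$. This precision is enough to recover the argument of the sum.

For existence, we deform an Artin--Schreier cover to a Kummer cover, as in~\cite{SOS}. This identifies the monodromy of Birch sums with the triangle group of type $(2,3,p)$. We then reduce Hecke correspondences modulo $p$.

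\subsection{Notation and conventions}
Curves are smooth and geometrically connected, and affine unless stated otherwise. A {\it cover\/} of $C$ is a non-constant morphism of curves $C'\to C$ over a finite extension of $k$. Sheaves are $\oQ$-sheaves for a prime $\ell\ne p$, and $\cL_{\psi(h)}$ is the Artin--Schreier sheaf of a function $h$. We fix isomorphisms $\oQ\cong\C\cong\overline\Q_p$.

The letter $\pi$ always denotes Dwork's root of $\pi^{p-1}=-p$ attached to $\psi_p$, and $v$ is the valuation with $v(\pi)=1$. We extend $v$ to series by taking the infimum over the coefficients. A series is {\it bounded\/} if this infimum is greater than $-\infty$. We write $W(k)$ for the ring of Witt vectors.

\section{Classification of identities}

\subsection{Kloosterman sums}
Let $\Phi_N$ denote the classical modular polynomial of level $N$.

\begin{thm}\label{thm:K}
If $p\ge5$, then every identity for $K$ is trivial. If $p\in\{2,3\}$, then a pair $(f,g)$ becomes an identity for $K$ on some cover of $C$ if and only if $\Phi_N(1/f,1/g)=0$ for some $N\ge1$.
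\end{thm}

For example,~\eqref{eq:HZ} corresponds to $N=3$.

\subsection{Birch sums}
We assume that $p\ge7$. For $p=5$ the geometric monodromy group is finite, and the question degenerates.

\begin{thm}\label{thm:B}
If $p\ge13$, then every identity for $B$ is trivial.
\end{thm}

Call two identities for $B$ {\it equivalent\/} if, after raising each of the four functions to a suitable power $p^i$, the two maps $(f^3,g^3)$ trace out the same curve in $\Gm^2$ over $\oF$.

\begin{thm}\label{thm:Shimura}
If $p\in\{7,11\}$, then there are infinitely many pairwise inequivalent non-trivial identities for $B$.
\end{thm}

\begin{thm}\label{thm:seven}
For every power $q$ of $7$ and every $w\in\F_q^*$, we have
\[
\sum_{x\in\F_q}\psi_q\left(w(x^3-3x)+\frac{x}{w^2}\right)=\sum_{x\in\F_q}\psi_q\left(w(x^3-3x)-\frac{x}{w^2}\right).
\]
\end{thm}

\begin{rem}
Taking $w=u^{-3}$ and replacing $x$ by $ux$, we obtain
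\[
B_q(u^7-3u^{-2})=B_q(-u^7-3u^{-2}).
\]
This identity is non-trivial, since the two arguments have the same degree and a non-constant ratio.
\end{rem}

\subsection{Independence}
Write $S_q(a)=2\sqrt q\cos\theta_q(a)$. Identities turn out to be the only obstruction to the independence of these angles.

\begin{cor}\label{cor:indep}
Let either $S=K$, $m=1$ and $p\ge5$, or $S=B$, $m=3$ and $p\ge13$. Let $f_1,\ldots,f_r$ be non-constant invertible functions on $C$. As $\F_q\supseteq k$ grows, the vectors
\[
\left(\theta_q(f_1(x)),\ldots,\theta_q(f_r(x))\right),\qquad x\in C(\F_q),
\]
become equidistributed for the product of $r$ Sato--Tate measures if and only if $f_i^m\not\sim f_j^m$ for all $i\ne j$.
\end{cor}

\section{Preliminaries}

\subsection{Sheaves and isocrystals}
We recall the following results of Deligne and Katz, see~\cite[Theorems~4.1.1 and~11.1]{GKM} and~\cite[Chapter~7]{ESDE}. There is a lisse sheaf $\cF_S$ of rank $2$ on $\Gm$ over $\F_p$, pure of weight $1$ and with determinant $\oQ(-1)$, whose Frobenius trace at $a\in\F_q^*$ is $-S_q(a)$. Its geometric monodromy group is $\SL_2$. For $S=B$ and all $p\ge7$, the last statement also follows from Lemma~\ref{lem:triangle} below. Since $\SL_2$ is connected, pullback by a non-constant map does not change this group.

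\begin{lem}\label{lem:proj}
Suppose that $f^*\cF_S$ and $g^*\cF_S$ define conjugate projective representations of the geometric fundamental group of $C$. Then $(f,g)$ becomes an identity for $S$ on a cover of $C$.
\end{lem}

\begin{proof}
Geometrically, $f^*\cF_S\cong g^*\cF_S\otimes\cL$ with $\cL$ of rank one. Comparing determinants, we see that $\cL^{\otimes2}$ is trivial. We pass to a cover on which $\cL$ is trivial. The two pullbacks are now geometrically isomorphic and irreducible, so they differ by a constant twist $\eta^{\deg}$. The determinants give $\eta^2=1$, and a quadratic extension of the base field removes the twist.
\end{proof}

To each of the two sums we attach a differential equation
\begin{equation}\label{eq:ODE}
\partial^2y=Q(a)y,\qquad \partial=\frac1{\omega(a)}\frac{d}{da},
\end{equation}
where
\[
(\omega,Q)=\begin{cases}(1/a,\ \pi^2a),&\text{if }S=K,\\ (1,\ -\pi^2a/3),&\text{if }S=B.\end{cases}
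\]
The connection~\eqref{eq:ODE}, which is self-dual, underlies an overconvergent $F$-isocrystal $\cM_S$ on $\Gm$ over $\F_p$ with Frobenius traces $-S_q(a)$. For $S=K$ and odd $p$ this is due to Dwork~\cite{Dw}, see also~\cite[Section~1.1]{XZ}. For $S=B$ we refer to Haessig~\cite{Hae}.

\begin{lem}\label{lem:iso}
If $p\ge5$ and $(f,g)$ is an identity for $S$, then $f^*\cM_S\cong g^*\cM_S$ after a finite extension of the coefficient field.
\end{lem}

\begin{proof}
The objects $f^*\cF_S$, $f^*\cM_S$ and $g^*\cM_S$ have the same characteristic polynomial of Frobenius at every closed point. An overconvergent $F$-isocrystal having the same characteristic polynomials as an irreducible lisse sheaf is irreducible~\cite[Theorem~3.3.1]{Ked}. By the Chebotarev theorem of Tsuzuki and Abe~\cite[Proposition~A.4.1]{Abe}, a pure overconvergent $F$-isocrystal is determined up to semisimplification by these polynomials.
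\end{proof}

\subsection{The Frobenius operator modulo $\pi^3$}
In this subsection and the next, either $S=K$ and $p\ge5$, or $S=B$ and $p\ge13$. In the first case we set $m=1$ and $\varepsilon=0$. In the second case we set $m=3$, and define $\varepsilon\in\{0,1\}$ by $\varepsilon\equiv p-1\pmod 3$.

Let $\cO=W(k)[\pi]$, let $a_0$ be the Teichm\"uller lift of an element of $k^*$, and write
\[
a=a_0(1+z),\qquad R=\cO[[z]].
\]
By a {\it solution\/} we mean a solution of~\eqref{eq:ODE} in $\cO[1/p][[z]]$. Let $\sigma$ act as the Frobenius on $W(k)$, with $\sigma(\pi)=\pi$ and $\sigma(z)=(1+z)^p-1$. Then $\sigma(a)=a^p$ and
\begin{equation}\label{eq:commute}
\partial\sigma=\varsigma\,\sigma\partial,
\end{equation}
where $\varsigma=p$ for $S=K$ and $\varsigma=pa^{p-1}$ for $S=B$. Note that $\pi^3\mid p$.

The next lemma is Dwork's construction, with the estimates we need.

\begin{lem}\label{lem:Dwork}
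There are $\alpha,\beta$ in the $\pi$-adic completion of $\Z_p[\pi][a,a^{-1}]$, independent of $a_0$, and $\vartheta\in\Z_p^*$, such that
\[
\alpha\equiv a^{\varepsilon}(1+\vartheta\pi^2a^m)\pmod{\pi^3},\qquad \beta\equiv0\pmod{\pi^3},
\]
and such that $\alpha\sigma(y)+\beta\sigma(\partial y)$ is a solution whenever $y$ is.
\end{lem}

\begin{proof}
For $S=K$, consider sequences $(\mu_j)_{j\in\Z}$ with
\begin{equation}\label{eq:recK}
j\mu_j+\pi\mu_{j+1}-\pi a\mu_{j-1}=0,\qquad \frac{d\mu_j}{da}=\pi\mu_{j-1},
\end{equation}
and put $e=0$. For $S=B$, consider sequences $(\mu_j)_{j\ge1}$ with
\begin{equation}\label{eq:recB}
j\mu_j+3\pi\mu_{j+3}+\pi a\mu_{j+1}=0,\qquad \frac{d\mu_j}{da}=\pi\mu_{j+1},
\end{equation}
and put $e=1$. The first relation in~\eqref{eq:recB} is also imposed for $j=0$, with its first term omitted.

In both cases $y=\mu_e$ is a solution. Conversely, given a solution $y=\mu_e$, the second relation for $j=e$ together with the first relation defines all $\mu_j$. The remaining relations follow from~\eqref{eq:ODE} and by differentiating the first relation. By induction, $\mu_j$ is a linear combination of $y$ and $\partial y$ whose coefficients are Laurent polynomials in $a$, of valuation at least $-|j|$ for $S=K$ and at least $-(j+1)/3$ for $S=B$.

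Let
\[
\Theta(x)=\exp\left(\pi(x-x^p)\right)=\sum_{n\ge0}\lambda_nx^n.
\]
We have $\lambda_n=\pi^n/n!$ for $n<p$, and Dwork's estimate gives $v(\lambda_n)\ge\kappa n$ with $\kappa=(1-1/p)^2$, see~\cite[Section~2]{Hae}. Let $h(x,a)$ be $x+a/x$ or $x^3+ax$, and accordingly let $H=\sum_n H_n(a)x^n$ be $\Theta(x)\Theta(a/x)$ or $\Theta(x^3)\Theta(ax)$. Then $v(H_n)\ge\kappa|n|/m$. Since $\kappa p>1$, the coefficients of $\sigma(y)$ and $\sigma(\partial y)$ in
\[
\nu_i=\sum_jH_{pj-i}\,\sigma(\mu_j)
\]
converge. The logarithmic derivatives of $H$ in $x$ and in $a$ are the derivatives of $\pi h(x,a)-\pi h(x^p,a^p)$. For instance, for $S=K$ this gives
\[
nH_n=\pi\left(H_{n-1}-aH_{n+1}-pH_{n-p}+pa^pH_{n+p}\right).
\]
We take $n=pj-i$ in these relations, multiply by $\sigma(\mu_j)$ and sum over $j$. The terms with a factor $p$ cancel, and we find that $(\nu_i)$ again satisfies~\eqref{eq:recK} or~\eqref{eq:recB}. Thus $\nu_e$ is a solution.

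Let $S=K$. The terms of $\nu_0$ with $j\ne0$ have coefficients of valuation at least $(\kappa p-1)|j|>2$. Moreover,
\[
H_0=\sum_{n\ge0}\lambda_n^2a^n\equiv1+\pi^2a\pmod{\pi^3}.
\]
As valuations are integers, $\nu_0$ has the required form.

Let $S=B$, and put $i_0=(p-1-\varepsilon)/3$ and $r=i_0+\varepsilon$. The term of $\nu_1$ with $j=1$ is $H_{p-1}\sigma(y)$, where
\[
H_{p-1}=\sum_{3i+n=p-1}\frac{\pi^{i+n}a^n}{i!\,n!}\equiv\frac{\pi^ra^\varepsilon}{i_0!}\left(1+\frac{i_0}{(3+\varepsilon)!}\pi^2a^3\right)\pmod{\pi^{r+3}}.
\]
Since $\kappa(2p-1)>2p-5$, the terms with $j\ge2$ have coefficients of valuation at least
\[
\frac{\kappa(pj-1)-j-1}{3}>\frac{2p-8}{3}\ge r+2.
\]
The last inequality says that $p\ge13+2\varepsilon$, which holds for all primes $p\ge13$. Hence $i_0!\,\pi^{-r}\nu_1$ has the required form.
\end{proof}

\subsection{Bounded solutions and a canonical coordinate}

\begin{lem}\label{lem:unit}
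There are a solution $u\in R$ with $u(0)=1$ and a constant $\lambda\in\cO^*$ such that
\begin{equation}\label{eq:u}
\lambda u\equiv\alpha\sigma(u)\pmod{\pi^3}.
\end{equation}
Moreover, if $\tau$ is defined by $\partial\tau=u^{-2}$ and $\tau(0)=0$, then
\begin{equation}\label{eq:tau}
\sigma(\tau)-\gamma\tau\in\pi^3R
\end{equation}
for some $\gamma\in\pi^3\cO$.
\end{lem}

\begin{proof}
By~\eqref{eq:commute}, the operator of Lemma~\ref{lem:Dwork} acts on column vectors $Y=(y,\partial y)$ as $Y\mapsto N\sigma(Y)$, where
\[
N=\begin{pmatrix}\alpha&\beta\\ \partial\alpha+\varsigma\beta\sigma(Q)&\varsigma\alpha+\partial\beta\end{pmatrix}.
\]
The second column is divisible by $\pi^3$ and $\alpha$ is a unit. Hence the map
\[
\xi\mapsto\frac{N_{21}+N_{22}\sigma(\xi)}{\alpha+\beta\sigma(\xi)}
\]
is a contraction of $R$. Let $\xi$ be its fixed point, and put
\[
\widetilde\alpha=\alpha+\beta\sigma(\xi),\qquad\lambda=\widetilde\alpha(0),\qquad u=\prod_{i\ge0}\sigma^i(\widetilde\alpha/\lambda).
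\]
The product converges $(\pi,z)$-adically, and $\lambda u=\widetilde\alpha\sigma(u)$. This gives~\eqref{eq:u}, and shows that $Y=(u,u\xi)$ satisfies $N\sigma(Y)=\lambda Y$.

Let $Y_0$ be the solution vector with $Y_0(0)=Y(0)$. Then $N\sigma(Y_0)$ and $\lambda Y_0$ are solution vectors with the same initial value, so they are equal. If $Y\ne Y_0$, then the leading term $Ez^n$ of $Y-Y_0$ has $n\ge1$ and satisfies $\lambda E=p^nN(0)\sigma(E)$, which is impossible. Thus $u$ is a solution and $\partial u=u\xi$.

Now $u\tau$ is a second solution, and $\partial(u\tau)=\tau\partial u+1/u$. Its image under the operator of Lemma~\ref{lem:Dwork} is $\lambda u\sigma(\tau)+\beta/\sigma(u)$. Therefore
\[
\lambda\sigma(\tau)+\frac{\beta}{u\sigma(u)}=c_0+c_1\tau
\]
with constants $c_0,c_1$. Setting $z=0$ gives $c_0\in\pi^3\cO$. Applying $\partial$, using~\eqref{eq:commute} and setting $z=0$ gives $c_1\in\pi^3\cO$. We take $\gamma=c_1/\lambda$.
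\end{proof}

We now show that, in any coordinate, $d\tau$ modulo $\pi^3$ can be recovered from the unbounded part of $\tau$.

\begin{lem}\label{lem:recover}
Let $z(t)\in tW(k)[[t]]$ with $z'(0)$ a unit, and write
\[
F(t)=\tau(z(t))=\sum_{n\ge1}F_nt^n.
\]
Then $F'\in\cO[[t]]^*$ and $v(F_{p^s})\to-\infty$ as $s\to\infty$. For every $n\ge1$ and every $s$ divisible by $[k:\F_p]$, we have
\[
nF_{np^s}/F_{p^s}\equiv nF_n/F_1\pmod{\pi^3}.
\]
\end{lem}

\begin{proof}
The first claim follows from $d\tau=\omega(a)u^{-2}da$. Let $\tau^\sigma$ and $z^\sigma$ be obtained by applying $\sigma$ to the coefficients. The series $z^\sigma(t^p)$ and $(1+z(t))^p-1$ are congruent modulo $p$, so their $n$-th powers are congruent modulo $pn$. Since $d\tau/dz\in R$, substituting these two series into $\tau^\sigma$ gives results which differ by an element of $p\cO[[t]]$. Hence~\eqref{eq:tau} implies
\[
\gamma F_{np}-\sigma(F_n)\in\pi^3\cO,\qquad n\ge1.
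\]
Put $\gamma_s=\gamma\sigma(\gamma)\cdots\sigma^{s-1}(\gamma)$. Using $\gamma_{s+1}=\gamma\sigma(\gamma_s)$, we obtain by induction
\[
\gamma_sF_{np^s}-\sigma^s(F_n)\in\pi^3\cO.
\]
In particular, $\gamma_sF_{p^s}$ is a unit, so $v(F_{p^s})\le-3s$. It remains to multiply the last relation by $n$ and divide it by the same relation for $n=1$.
\end{proof}

\subsection{Birch sums and triangle groups}\label{sec:triangle}
Let $p\ge7$. Let $\cD$ be the lisse sheaf on $\Gm$ over $\F_p$ with fibres $H^1_c(\mathbb A^1,\cL_{\psi(x^3/b+x)})$. Its pullback by $b=a^3$ is $\cF_B$, which extends to a lisse sheaf at $a=0$. So the local monodromy of $\cD$ at $b=0$ has order dividing $3$.

The critical values of $x^3/b+x$ are $\pm c$, where
\begin{equation}\label{eq:c}
c^2=-4b/27.
\end{equation}
By the stationary phase formula~\cite{Fu}, the wild inertia group at infinity acts on $\cD$ through the two distinct characters $\cL_{\psi(\pm c)}$. These are interchanged by $c\mapsto-c$, so the inertia representation is induced from the $c$-line. As tame inertia is abelian, its restriction to the $c$-line is
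\begin{equation}\label{eq:local}
\left(\cL_{\psi(c)}\oplus\cL_{\psi(-c)}\right)\otimes\chi
\end{equation}
for a single tame character $\chi$.

Put $c=y^p-y$. The extension $\oF(y)/\oF(b)$ is Galois, with dihedral group $D$ generated by $y\mapsto y+1$ and $y\mapsto-y$. Consider the maximal extension of $\oF(y)$ which is tame at the points of $\F_p$ and unramified elsewhere, including at $y=\infty$. Let $\Pi$ be its Galois group over $\oF(b)$. By~\eqref{eq:local}, the geometric projective representation of $\cD$ factors as
\[
\rho:\Pi\to\PGL_2(\oQ).
\]

We lift this picture to $V=W(\oF)[\zeta]$, where $\zeta$ is a primitive $p$-th root of unity, and identify an algebraic closure of $V[1/p]$ with $\C$. Put $Z=1+(\zeta-1)y$. The maps $Z\mapsto\zeta Z$ and $Z\mapsto1/Z$, that is,
\[
y\mapsto\zeta y+1\qquad\text{and}\qquad y\mapsto\frac{-y}{1+(\zeta-1)y},
\]
lift the action of $D$ to $\PP^1_V$. They permute the $p$ disjoint sections $y=(\zeta^j-1)/(\zeta-1)$, which reduce to the points of $\F_p$.

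By Grothendieck's theorem on tame covers~\cite[Expos\'e~XIII]{SGA}, each connected projective cover $X\to\PP^1$ over $\oF$ which is tame at $\F_p$ and \'etale elsewhere lifts uniquely and functorially to a cover $\cX\to\PP^1_V$ which is tame along these sections and \'etale elsewhere. The curve $\cX$ is smooth and proper over $V$, with connected geometric fibres. If $X$ is Galois over the $b$-line, then by functoriality its group acts on $\cX$ above the action of $D$.

The complex quotient $(\PP^1\setminus\{Z^p=1\})/D$ is a sphere with one puncture and two cone points, of orders $2$ and $p$. Passing to the limit over $X$, we obtain a homomorphism with dense image from its orbifold fundamental group,
\[
\operatorname{sp}:\langle g_2,g_p\mid g_2^2=g_p^p=1\rangle\to\Pi,
\]
where $g_2g_p$ is a loop around the puncture. The ramification sections of $\cX$ are disjoint, so each has the same stabiliser as its reduction. Hence $\operatorname{sp}(g_2g_p)$ lies in an inertia group above $b=0$. It follows that $\rho\circ\operatorname{sp}$ factors through the triangle group
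\[
\Delta=\langle g_2,g_p\mid g_2^2=g_p^p=(g_2g_p)^3=1\rangle.
\]
We view $\Delta$ as a Fuchsian group. Its preimage in $\SL_2(\mathbb R)$ spans a quaternion algebra $A$ over the real subfield of $\Q(\zeta)$.

\begin{lem}\label{lem:triangle}
The representation $\rho\circ\operatorname{sp}$ of $\Delta$ is induced by an embedding of $\Q$-algebras $\iota:A\to M_2(\oQ)$. In particular, the image of $\rho$ is Zariski dense in $\PGL_2$.
\end{lem}

\begin{proof}
The representation is non-trivial by~\eqref{eq:local}. Since $2$, $3$ and $p$ are distinct primes, the images of $g_2$, $g_2g_p$ and $g_p$ have exactly these orders. Moreover, $\Delta$ is perfect, so its image is not soluble and is therefore irreducible.

We can choose lifts of the images of $g_2$ and $g_p$ to $\SL_2$ with traces $0$ and $\zeta^j+\zeta^{-j}$, where $p\nmid j$, and with product of trace $1$. The same holds for the Fuchsian representation. An irreducible pair in $\SL_2$ is determined up to conjugacy by these three traces, and the numbers $\zeta^j+\zeta^{-j}$ are all Galois conjugate. This gives $\iota$. Finally, the Fuchsian group $\Delta$ is Zariski dense, and so are its Galois conjugates.
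\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:K} for $p\ge5$ and of Theorem~\ref{thm:B}}
Let $(f,g)$ be an identity for $S$. Since $S_q(a^p)=S_q(a)$, we can assume that neither $f$ nor $g$ is a $p$-th power. After enlarging $k$, we choose a point $x\in C(k)$ at which neither $df$ nor $dg$ vanishes.

We lift $C$ to a smooth affine curve over $W(k)$, and $x$ to a section with local parameter $t$. We choose lifts $\widetilde f,\widetilde g$ of $f,g$ whose values at this section are Teichm\"uller lifts. Thus $\widetilde f=a_0(1+z(t))$ with $z(t)$ as in Lemma~\ref{lem:recover}. Let $u_f$, $Y_f$ and $F$ be the results of substituting $z(t)$ into $u$, $(u,\partial u)$ and $\tau$. Define $u_g$, $Y_g$ and $G$ in the same way from $\widetilde g$.

The formal horizontal sections of $f^*\cM_S$ at $t=0$ are spanned by
\[
Y_f\qquad\text{and}\qquad FY_f+(0,1/u_f).
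\]
As $F$ is unbounded, the bounded sections are the multiples of $Y_f$. The same holds for $g$.

The isomorphism of Lemma~\ref{lem:iso} is given by an invertible matrix $T$ of overconvergent functions on the lifted curve. Their expansions in $t$ are bounded. Hence $TY_f=c_1Y_g$ with a constant $c_1\ne0$. Applying $T$ to the second section and taking first coordinates, we see that $c_1F-c_2G$ is bounded for some constant $c_2$. Clearly $c_2\ne0$.

We fix $n$ and let $s\to\infty$ through multiples of $[k:\F_p]$. By Lemma~\ref{lem:recover}, we have $v(F_{p^s})\to-\infty$ while $F_{np^s}/F_{p^s}$ stays bounded. Therefore
\[
F_{np^s}/F_{p^s}-G_{np^s}/G_{p^s}\to0.
\]
The congruence of Lemma~\ref{lem:recover} now gives
\begin{equation}\label{eq:key}
F'/F'(0)\equiv G'/G'(0)\pmod{\pi^3}.
\end{equation}

We read this in the ring $k[[t]][\pi]/(\pi^3)$. Let $\phi$ be the endomorphism of this ring which fixes $\pi$ and acts on $k[[t]]$ as the $p$-th power map. We have $F'=\omega(f)f'u_f^{-2}$, so~\eqref{eq:u} yields
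\[
\phi(F')/F'=\lambda^{-2}\left(\omega(f)f'\right)^{p-1}f^{2\varepsilon}\left(1+2\vartheta\pi^2f^m\right).
\]
By~\eqref{eq:key}, this differs from the corresponding expression for $g$ by a factor in $(k[\pi]/(\pi^3))^*$. Reducing modulo $\pi$, we obtain
\begin{equation}\label{eq:lead}
\left(\omega(f)f'\right)^{p-1}f^{2\varepsilon}=\eta\left(\omega(g)g'\right)^{p-1}g^{2\varepsilon},\qquad\eta\in k^*.
\end{equation}
Dividing by~\eqref{eq:lead} and comparing the coefficients of $\pi^2$, we see that $f^m-g^m$ is constant.

Hence $f'/g'=(g/f)^{m-1}$. Substituting this into~\eqref{eq:lead} gives $(g/f)^{p-1}=\eta$ for $S=K$, and $(g/f)^{2(p-1-\varepsilon)}=\eta$ for $S=B$. In both cases $g/f$ is constant. Since $f^m-g^m$ is constant and $f$ is not, we conclude that $f^m=g^m$. \qed

\subsection{Proof of Theorem~\ref{thm:K} for $p\in\{2,3\}$}
Let $E_a$ be the elliptic curve $y^2+xy=x^3+a$ if $p=2$, and $y^2=x^3+x^2-a$ if $p=3$. Its $j$-invariant is $1/a$, and by~\cite{LW,KL,Moi} we have
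\[
\#E_a(\F_q)=q+1+K_q(a).
\]
Two elliptic curves over an algebraically closed field are isogenous if and only if their $j$-invariants satisfy $\Phi_N(j,j')=0$ for some $N$.

If $\Phi_N(1/f,1/g)=0$, then $E_f$ and $E_g$ are isogenous over the function field of a cover of $C$. Their fibres then have equal numbers of points, so $(f,g)$ is an identity on this cover. This is the construction of~\cite{Lis}.

Conversely, suppose that $(f,g)$ is an identity on a cover. Then $E_f$ and $E_g$ have the same Frobenius traces at almost all places of its function field. By the isogeny theorem over global function fields, due to Parshin, Zarhin and Mori (see~\cite[Chapitre~XII]{MB}), such curves are isogenous. \qed

\subsection{Proof of Theorem~\ref{thm:Shimura}}
We use the notation of Section~\ref{sec:triangle}, and choose $\ell$ so that $A$ splits at the primes above $\ell$. Let $P\subset\PGL_2(\oQ)$ be the image of the arithmetic fundamental group of $\Gm$ over $\F_p$ under the projective representation of $\cD$. It is a compact $\ell$-adic Lie group.

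Let $\varphi_1,\varphi_2$ be non-constant maps from a curve over $\oF$ to the $b$-line. The pullbacks $\rho_1,\rho_2$ of $\rho$ are defined up to conjugation by $P$ and have Zariski dense images. So, if $\rho_2=h\rho_1h^{-1}$, then the double coset $PhP$ is determined by $(\varphi_1,\varphi_2)$. It does not change on passing to a cover. It also does not change when $\varphi_i$ is replaced by $\varphi_i^p$, because the absolute Frobenius acts on the arithmetic fundamental group as an inner automorphism.

For such a pair, we adjoin cube roots $f,g$ of $\varphi_1,\varphi_2$ and obtain from Lemma~\ref{lem:proj} an identity for $B$ on a cover. Equivalent identities have the same double coset, and trivial ones have the double coset $P$. It is therefore enough to realise infinitely many double cosets.

By Takeuchi's classification~\cite{Tak}, the group $\Delta$ is arithmetic for $p=7$ and $p=11$. Thus it is commensurated by every $\delta\in A$ of reduced norm $1$. By weak approximation, these elements are dense in $\SL_2$ over the completion of the centre of $A$ determined by $\iota$. As $P$ is compact, the elements $h=\iota(\delta)$ lie in infinitely many double cosets. We show that each of them is realised.

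Take a torsion-free open normal subgroup of $P$. Its preimage in the Galois group of $\oF(y)$ defines a projective cover $X\to\PP^1$ on which $\rho$ is everywhere unramified. Let $\cX$ be its lift. Then $\rho$ gives a representation of $\pi_1(\cX)=\pi_1(X)$. Let $\mathfrak h$ be the upper half-plane. By Lemma~\ref{lem:triangle}, the restriction of this representation to $\cX_\C$ is the pullback of $\iota|_\Delta$ along
\[
\cX_\C\to\PP^1/D=\Delta\backslash\mathfrak h.
\]

The identity and $\delta$ induce two maps from $(\Delta\cap\delta^{-1}\Delta\delta)\backslash\mathfrak h$ to $\Delta\backslash\mathfrak h$, and the two pullbacks of $\iota|_\Delta$ are conjugate by $h$. Taking fibre products, we find a connected smooth projective curve $\cZ_\C$ with two finite maps to $\cX_\C$ for which
\begin{equation}\label{eq:conj}
\rho_2=h\rho_1h^{-1}.
\end{equation}
The curve and the maps are defined over a finite extension of $V[1/p]$, and we enlarge $V$ accordingly. Take the closure of the image of this curve in $\cX\times_V\cX$, and let $\cZ$ be its normalisation in the function field of the curve. Then $\cZ$ is normal, proper and flat over $V$, and finite over $\cX\times_V\cX$.

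Both $\rho_i$ are defined on $\pi_1(\cZ)$. Since $\cZ$ is normal, this group is a quotient of the fundamental group of the generic fibre. Hence the image $\Gamma$ of $\pi_1(\cZ_\C)$ is a normal subgroup. For any $\gamma\in\pi_1(\cZ)$, the relation~\eqref{eq:conj} on $\Gamma$ shows that $\rho_1(\gamma)^{-1}h^{-1}\rho_2(\gamma)h$ centralises the Zariski dense group $\rho_1(\Gamma)$. So~\eqref{eq:conj} holds on all of $\pi_1(\cZ)$.

We restrict~\eqref{eq:conj} to the normalisation of an irreducible component of the special fibre of $\cZ$. At least one of its two maps to $X$ is non-constant, so the corresponding representation has infinite image. By~\eqref{eq:conj}, the other map is non-constant as well. Composing with the map from $X$ to the $b$-line and removing zeros and poles, we obtain a pair $(\varphi_1,\varphi_2)$ with double coset $PhP$. \qed

\subsection{Proof of Theorem~\ref{thm:seven}}
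We use a rigidity argument in the manner of Katz~\cite[Chapter~8]{ESDE}. Let $T_q(w)$ be the sum on the left hand side. Replacing $x$ by $-x$, we see that the sum on the right hand side is $T_q(-w)$.

Let $\cG$ be the lisse sheaf of rank $2$ on $\Gm$ over $\F_7$ attached to this family of cubics, with traces $-T_q(w)$. Rescaling $x$ shows that, on a dense open set, $\cG$ is the pullback of $\cD$ by
\[
b=(1-3w^3)^3/w^7.
\]
In particular, $\cG$ is geometrically irreducible. In characteristic $7$, the relation~\eqref{eq:c} reads $c^2=4b$. Near $w=0$ we have
\[
\pm c=2w^{-7/2}-2w^{-1/2}+O(w^{5/2}).
\]
The polar part is $y^7-y$ with $y=2w^{-1/2}$, so $\cG$ is tame at $0$ by~\eqref{eq:local}. Near $w=\infty$ we have $\pm c=2w+O(w^{-2})$. So the local monodromy there is $\cL_{\psi(2w)}\oplus\cL_{\psi(-2w)}$ twisted by a tame character.

It follows that $\cG$ and $\cG'=[w\mapsto-w]^*\cG$ have isomorphic local monodromy at both points. The sheaf $\cH=\cG^\vee\otimes\cG'$ is tame at $0$ and has Swan conductor $2$ at $\infty$. Its inertia invariants have dimension at least $2$ at each point. For the inclusion $j:\Gm\to\PP^1$, the Grothendieck--Ogg--Shafarevich formula gives
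\[
\chi(\PP^1_{\oF},j_*\cH)\ge-2+2+2>0.
\]
Hence $H^0$ or $H^2$ is non-zero, that is, there is a non-zero geometric morphism between $\cG$ and $\cG'$ in one direction. By irreducibility, it is an isomorphism. So there is a constant $\eta$ with
\[
T_{7^n}(-w)=\eta^nT_{7^n}(w)
\]
for all $n$ and $w$.

Finally, $T_7(1)=B_7(5)$ and $T_7(-1)=B_7(3)$. These are equal, since $5^3=3^3$ in $\F_7$. They are non-zero, since $x^3+3x$ does not permute $\F_7$. Thus $\eta=1$. \qed

\subsection{Proof of Corollary~\ref{cor:indep}}
If $f_i^m\sim f_j^m$, then two of the angles coincide. Suppose that this never happens. By Lemma~\ref{lem:proj} and Theorems~\ref{thm:K} and~\ref{thm:B}, no two of the geometrically self-dual sheaves $f_i^*\cF_S$ differ geometrically by a twist of rank one. The Goursat--Kolchin--Ribet criterion~\cite[Proposition~1.8.2]{ESDE} then shows that their direct sum has geometric monodromy group $\SL_2^r$. After normalisation to weight $0$, its arithmetic monodromy group also lies in $\SL_2^r$. The result follows from Deligne's equidistribution theorem~\cite[Chapter~3]{GKM}. \qed

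\section{Comments}
For odd $p$, the construction of Section~\ref{sec:triangle} also applies to Kloosterman sums, where it gives the Hecke triangle group of type $(2,p,\infty)$. This group is arithmetic only for $p=3$. The hyperbolic group of type $(2,3,p)$ is arithmetic only for $p=7$ and $p=11$. So, for both families, non-trivial identities in odd characteristic exist exactly when the triangle group is arithmetic. This parallels Margulis's characterisation of arithmetic lattices by their commensurators.

We expect the same criterion for Kloosterman sums twisted by a multiplicative character of order $n$, with the group of type $(2,n,p)$ whenever it is infinite. We have not proved this. The difficulty is that the Frobenius then passes through several differential equations, and the analogue of Lemma~\ref{lem:Dwork} can fail at some of the steps.

\end{document}
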